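\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\sbl}{sb}
\DeclareMathOperator{\vis}{vis}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Question}[thm]{Question}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
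\numberwithin{equation}{section}

\begin{document}
\title[Walls and chambers of spaces of complete forms]{On the walls and the number of chambers of spaces of complete collineations and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massarenti showed that the spaces of complete collineations and quadrics of $\mathbb{P}^3$ have nine Mori chambers and eight stable base locus chambers. We describe both decompositions for $\mathbb{P}^n$, for every $n$, and we determine their order of growth. The stable base locus of a divisor is read from the visibility graph of its sequence of multiplicities, and the walls of the Mori chamber decomposition are indexed by subsets of odd cardinality of $\{0,\dots,n+1\}$. The number of stable base locus chambers is $n!\,e^{O(n)}$, while the number of Mori chambers lies between $3^{n^2/6-o(n^2)}$ and $3^{n^2/3+o(n^2)}$. Furthermore, the same bounds hold for complete collineations between spaces of different dimensions.
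\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \textit{spaces of complete collineations} $\X(n,m)$, with $n\leq m$, and the \textit{spaces of complete quadrics} $\Q(n)$ compactify the spaces of $(n+1)\times(m+1)$ matrices, and of symmetric matrices of order $n+1$, having maximal rank, taken up to scalars. By the work of I. Vainsencher \cite{Va82}, \cite{Va84}, they are obtained from a projective space by blowing up the loci of matrices of rank at most $1,2,\dots,n$, in this order. We write $\X(n)=\X(n,n)$, and we denote by $H$ the pull-back of a hyperplane and by $E_1,\dots,E_n$ the divisors lying over the rank loci.

These varieties are \textit{Mori dream spaces} in the sense of Y. Hu and S. Keel \cite{HK00}. Their effective cones are divided into finitely many \textit{Mori chambers}, which correspond to the $\QQ$-factorial birational contractions, and more coarsely into \textit{stable base locus chambers}. We denote the numbers of these chambers by $\mc(X)$ and $\sbl(X)$.

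C. Lozano Huerta described the chambers of $\Q(3)$ in \cite{LH15}. A. Massarenti computed the cones of divisors and the generators of the Cox rings of all these spaces, and both decompositions in Picard rank at most three \cite[Theorems 1.1, 1.2]{Ma18a}. He obtained $(\mc,\sbl)=(9,8)$ for $\X(3)$ and $\Q(3)$, and $(5,4)$ for $\X(2,m)$ with $m>2$. Spaces of complete skew-forms of Picard rank at most four are treated in \cite{Ma18b}, and the intermediate blow-ups of Picard rank three in \cite{LM18}. The difference between the two decompositions for general Mori dream spaces is studied in \cite{LMR18}.

In this paper we remove the restriction on the Picard rank from \cite[Theorem 1.2]{Ma18a}. Let $X$ be $\X(n)$, $\Q(n)$, or $\X(n,m)$ with $n<m$. Set $N=n+1$ in the first two cases and $N=n+2$ in the third. To a divisor $dH-\sum_i m_iE_i$ we attach its \textit{profile}
$$u=(u(0),\dots,u(N))=(d,m_1,\dots,m_n,0,\dots,0),$$
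and we look at the points $(k,u(k))$ of the plane. Theorems \ref{thmSBL} and \ref{thmMCD} give the following description.

\begin{thm}\label{A}
The stable base locus of a $\QQ$-divisor with profile $u$ is the union of the intersections $E_i\cap E_j$, over the pairs $0\leq i<j\leq N$ such that some point $(k,u(k))$ with $i<k<j$ lies strictly above the segment joining $(i,u(i))$ and $(j,u(j))$. Here $E_i=X$ for $i\notin\{1,\dots,n\}$.

Furthermore, the interiors of the Mori chambers are the connected components of the complement in $\Eff(X)$ of explicit cones $W_\sigma$, indexed by the subsets $\sigma\subseteq\{0,\dots,N\}$ of odd cardinality at least three. For $\X(n)$ and $\Q(n)$ these cones span $2^{n+1}-n-2$ distinct hyperplanes.
\end{thm}

In Section \ref{secCount}, the main part of the paper, we use this description to count the chambers.

\begin{thm}\label{Bthm}
There is an absolute constant $C$ such that for all $n\geq 2$
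$$(n-1)!\ \leq\ \sbl(X)\ \leq\ C^n\, n!$$
and
$$3^{\frac{n^2}{6}-Cn\log n}\ \leq\ \mc(X)\ \leq\ 3^{\frac{n^2}{3}+Cn^{3/2}\sqrt{\log n}}.$$
Both lower bounds already hold for the chambers contained in the movable cone. In particular, $\log\sbl(X)=n\log n+O(n)$ and $\log\mc(X)=\Theta(n^2)$.
\end{thm}

So the two decompositions, which differ by a single wall for $n=3$, have different orders of growth. It also follows that $X$ has at least $3^{n^2/6-o(n^2)}$ pairwise non-isomorphic small $\QQ$-factorial modifications. In Section \ref{secSmall} we work out the first case beyond \cite{Ma18a}, and we find where the decompositions begin to differ inside the movable cone.

\begin{thm}\label{Cthm}
The spaces $\X(4)$ and $\Q(4)$ have $34$ Mori chambers and $24$ stable base locus chambers. Furthermore, the two decompositions of the movable cone of $X$ have the same chambers if and only if $n\leq 4$.
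\end{thm}

Our starting point is the description of sections by polytopes, due to M. Brion \cite{Br89}, \cite{Br07}, in the form given by the generators of the Cox ring in \cite{Ma18a}. As in \cite[Section 6]{Ma18a}, we compare the Mori chambers with the Gelfand--Kapranov--Zelevinsky decomposition of the degrees of these generators. The graphs in Theorem \ref{A} are the \textit{visibility graphs} of time series \cite{LLBLN08}. M. Juhnke-Kubitzke, D. K\"ohne and J. Schmidt asked how many there are on $n$ vertices \cite[Section 5]{JKS21}, and Theorem \ref{thmVis} gives this number up to an exponential factor. Our lower bounds fix one coordinate at a time, as in the classical lower bound for the number of threshold functions \cite{Mu65}. The base $3^{1/3}$ comes from the same inequality as in the theorem of J. W. Moon and L. Moser on cliques \cite{MM65}.

Theorem \ref{Bthm} determines the leading term of $\log\sbl(X)$, but it determines that of $\log\mc(X)$ only up to a factor of two. We have not been able to answer the following.

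\begin{Question}
Does $n^{-2}\log_3\mc(\X(n))$ converge, and if so to which number in $[\frac16,\frac13]$?
\end{Question}

\subsection*{Organization of the paper}
The base field is algebraically closed of characteristic zero. In Section \ref{secDiv} we translate linear systems on $X$ into convex functions. In Section \ref{secSBL} we compute the stable base loci, and in Section \ref{secMCD} the walls of the Mori chamber decomposition. Theorem \ref{Bthm} is proved in Section \ref{secCount}, and Theorem \ref{Cthm} in Section \ref{secSmall}.

\section{Divisors on spaces of complete forms}\label{secDiv}
Let $\rho=N-1$ be the Picard rank of $X$. For $1\leq k\leq\rho$ let $D_k$ be the strict transform of the hypersurface defined by a corner minor of order $k$, so that $D_1\sim H$. Set $D_0=D_N=0$. We will use the following facts, for which we refer to \cite[Proposition 3.6, Theorems 3.13, 4.10, Proposition 5.1]{Ma18a} and \cite[Theorem 4.5.4.6]{ADHL15}.

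\begin{Proposition}\label{facts}
The variety $X$ is smooth and projective, and the following hold.
\begin{itemize}
\item[(i)] The divisor $E_1+\dots+E_n$ is simple normal crossing, and $E_1\cap\dots\cap E_n$ is non-empty and irreducible.
\item[(ii)] The divisors $D_1,\dots,D_\rho$ are base-point-free and form a basis of $\Pic(X)$, and $E_i\sim 2D_i-D_{i-1}-D_{i+1}$.
\item[(iii)] The ring $\Cox(X)$ is generated by the canonical sections of $E_1,\dots,E_n$ and by the spaces $H^0(X,D_k)$.
\item[(iv)] The cone $\Eff(X)$ is simplicial.
\end{itemize}
\end{Proposition}

We set $\G=\{E_1,\dots,E_n,D_1,\dots,D_\rho\}$, and for $S\subseteq\G$ we denote by $\langle S\rangle\subseteq N^1(X)$ the cone generated by $S$.

From now on, intervals in the domain of a function consist of integers. For $u:[0,N]\to\R$ we write
$$\Delta u(k)=u(k-1)-2u(k)+u(k+1),\qquad D_u=\sum_{k=1}^{\rho}\Delta u(k)D_k,$$
and we call $u$ a \textit{profile} of $D_u$. This identifies $N^1(X)$ with the space of functions on $[0,N]$ modulo affine functions. A profile of $D_k$ is $x\mapsto\max(k-x,0)$, and a profile of $-E_i$ is the characteristic function of $\{i\}$. So this definition agrees with the one in the introduction.

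\begin{Definition}
The \textit{anchors} are the elements of $A=[0,N]\setminus[1,n]$. Let $I\subseteq[1,n]$ and let $u$ be a function on $I\cup A$. A \textit{majorant} of $u$ is a convex function $\gamma:[0,N]\to\R$ with $\gamma\geq u$ on $I$ and $\gamma=u$ on $A$. A \textit{contact} of $\gamma$ is a point where $\gamma=u$, and a \textit{corner} is a point where $\Delta\gamma>0$. We denote by $P(u)$ the set of majorants of $u$.
\end{Definition}

If $u$ is defined on all of $[0,N]$, then $P(u)$ is a possibly empty polytope. Setting $a_i=\gamma(i)-u(i)$ and $b_k=\Delta\gamma(k)$ gives a bijection between $P(u)$ and the expressions
\begin{equation}\label{expr}
D_u=\sum_{i=1}^n a_iE_i+\sum_{k=1}^\rho b_kD_k,\qquad a_i,b_k\geq 0.
\end{equation}
Thus $D_u\in\langle S\rangle$ if and only if some majorant of $u$ has a contact at every $i$ with $E_i\notin S$, and no corner at any $k$ with $D_k\notin S$.

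\begin{Lemma}\label{baseideal}
If $D_u$ is integral, then the base ideal of $|D_u|$ is the sum of the ideals $\mathcal{O}_X(-\sum a_iE_i)$ over the expressions \eqref{expr} with integer coefficients.
\end{Lemma}
\begin{proof}
Let $s_i$ be the canonical section of $E_i$. By Proposition \ref{facts} (iii), the space $H^0(X,D_u)$ is the sum of the subspaces $s_1^{a_1}\cdots s_n^{a_n}H^0(X,\sum b_kD_k)$. By (ii), each $\sum b_kD_k$ is base-point-free.
\end{proof}

The next lemma rests on the description of the vertices of $P(u)$ for convex $u$. For $\rho=n$ this description is a special case of a known one for dominant weight polytopes \cite{BJK21}.

\begin{Lemma}\label{convexadd}
If $u',u'':[0,N]\to\R$ are convex, then $P(u'+u'')=P(u')+P(u'')$.
\end{Lemma}
\begin{proof}
Set $u=u'+u''$. It suffices to decompose a vertex $\gamma$ of $P(u)$. Suppose that a corner $k$ of $\gamma$ is not a contact. Let $j<k<j'$ be the nearest points which are corners or ends of $[0,N]$. On each of $[j,k]$ and $[k,j']$ the function $\gamma-u$ is concave and non-negative, and it is positive at $k$. Hence it is positive on $(j,j')$. If $\tau$ is the tent function supported on $[j,j']$ with peak at $k$, then $\gamma\pm\varepsilon\tau\in P(u)$ for small $\varepsilon$, a contradiction.

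So $\gamma$ is the linear interpolation of $u$ at a set $J\supseteq A$. The interpolations of $u'$ and $u''$ at $J$ are majorants of $u'$ and $u''$, and their sum is $\gamma$.
\end{proof}

\section{On the stable base locus decomposition}\label{secSBL}
\begin{Definition}
Let $u$ be a function on a finite set of integers. Its \textit{visibility graph} $\Gamma(u)$ has this set as vertex set. Two vertices $i<j$ are adjacent if no point $(k,u(k))$ with $i<k<j$ lies strictly above the segment joining $(i,u(i))$ and $(j,u(j))$. We denote by $\vis(I)$ the number of visibility graphs on $I$, with $\vis(\emptyset)=1$.
\end{Definition}

For small $\varepsilon>0$ the function $u+\varepsilon x^2$ has graph $\Gamma(u)$, and so do all functions close to it. Hence every visibility graph is realized on an open set of functions. In particular, the convention of \cite{LLBLN08}, in which a point on the segment also blocks the view, gives the same set of graphs.

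\begin{Lemma}\label{clique}
Let $u$ be a function on $I\cup A$ and let $J\subseteq I$. Some majorant of $u$ has a contact at every point of $J$ if and only if $J\cup A$ is a clique of $\Gamma(u)$.
\end{Lemma}
\begin{proof}
Between two contacts a majorant lies above $u$ and below the chord, so any two contacts are adjacent. Conversely, let $J\cup A$ be a clique, and let $\gamma$ be the linear interpolation of $u$ at $J\cup A$. Since consecutive elements of $J\cup A$ are adjacent, $\gamma\geq u$. Since elements two steps apart are adjacent, $\gamma$ is convex.
\end{proof}

\begin{thm}\label{thmSBL}
Set $E_a=X$ for $a\in A$. The stable base locus of a $\QQ$-divisor $D_u$ is
$$\B(D_u)=\bigcup_{i,j\text{ non-adjacent in }\Gamma(u)}E_i\cap E_j.$$
\end{thm}
\begin{proof}
Let $p\in X$ and $J=\{i\in[1,n]: p\in E_i\}$. By Lemma \ref{baseideal}, $p\notin\B(D_u)$ if and only if there is a rational expression \eqref{expr} with $a_i=0$ for all $i\in J$. A rational expression of this kind exists as soon as a real one does. By Lemma \ref{clique} this happens if and only if $J\cup A$ is a clique.
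\end{proof}

In particular, each stable base locus of an effective divisor occurs on an open set of classes, and $\sbl(X)$ is the number of these loci.

For $D_u$ effective, let $I(u)$ be the set of $i\in[1,n]$ which are contacts of some majorant. For a $\QQ$-divisor these are the $i$ with $E_i\not\subseteq\B(D_u)$. If $\rho=n$ then $I(u)\neq\emptyset$, because subtracting a suitable multiple of $x(N-x)$ from a majorant creates a contact in $[1,n]$. Accordingly, in what follows $I$ is any subset of $[1,n]$ if $\rho=n+1$, and any non-empty subset if $\rho=n$.

Let $M_I$ be the set of functions $v$ on $I\cup A$ such that each anchor is adjacent in $\Gamma(v)$ to all other vertices. This is a convex polyhedral cone. For $v\in M_I$ the set $P(v)$ is a non-empty polytope, since $I\cup A$ contains a point of $(0,N)$.

\begin{Lemma}\label{hidden}
Let $v$ be the restriction of $u:[0,N]\to\R$ to $I\cup A$. The class $D_u$ is effective with $I(u)=I$ if and only if $v\in M_I$ and
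$$u(k)<\min_{\gamma\in P(v)}\gamma(k)\quad\text{for all }k\notin I\cup A.$$
In this case $P(u)=P(v)$.
\end{Lemma}
\begin{proof}
Assume that $D_u$ is effective and $I(u)=I$. Then $P(u)\subseteq P(v)$, and $v\in M_I$ by Lemma \ref{clique}. Suppose that some $\gamma\in P(v)$ satisfies $\gamma(k)\leq u(k)$ for some $k\notin I\cup A$. Then the segment joining a point of $P(u)$ to $\gamma$ contains a majorant of $u$ with a contact outside $I\cup A$, which is impossible. So the inequalities hold, and they imply $P(u)=P(v)$. The converse follows from Lemma \ref{clique}.
\end{proof}

\begin{Remark}\label{raise}
Let $v$ be a function on $I$. Consider finitely many convex functions, each defined on a subinterval of $[1,n]$ and at least $v$ there. Choose $v(0)$ and $v(n+1)$ large, and then, if $n+2$ is an anchor, choose $v(n+2)$ much larger. Each of the given functions then extends to a majorant of $v$, by joining its ends to the anchors with segments. Moreover, all the inequalities defining $M_I$ hold strictly. We call this operation \textit{raising the anchors}.
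\end{Remark}

\begin{Corollary}\label{sbformula}
We have $\sbl(X)=\sum_I\vis(I)$, and exactly $\vis([1,n])$ of these chambers are movable. In particular, $\sbl(\X(n,m))=\sbl(\X(n))+1$ for $n<m$.
\end{Corollary}
\begin{proof}
By Theorem \ref{thmSBL} and Proposition \ref{facts} (i), knowing $\B(D_u)$ is the same as knowing $I=I(u)$ and the graph induced by $\Gamma(u)$ on $I$. By Lemmas \ref{clique} and \ref{hidden} this graph is $\Gamma(u|_I)$. Every visibility graph on $I$ occurs: it is enough to raise the anchors and to take $u$ very negative outside $I\cup A$. Finally, $D_u$ is movable if and only if $I=[1,n]$.
\end{proof}

\section{On the Mori chamber decomposition}\label{secMCD}
Recall from \cite[Proposition 1.11]{HK00} that the Mori chambers are the cones $\langle g^*\Nef(Y),\Exc(g)\rangle$, where $g:X\dashrightarrow Y$ is a birational contraction onto a $\QQ$-factorial Mori dream space. They are also the maximal cones of the GIT fan of $\Cox(X)$, and hence intersections of orbit cones, see \cite[Sections 3.1.2, 3.3.4]{ADHL15}. By Proposition \ref{facts} (iii), every Mori chamber is therefore an intersection of cones $\langle S\rangle$ with $S\subseteq\G$.

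\begin{Definition}
A \textit{zigzag} is a subset $\sigma=\{x_0<x_1<\dots<x_{2r}\}$ of $[0,N]$ with $r\geq1$. Its \textit{corner nodes} are $x_2,x_4,\dots,x_{2r-2}$, and its other elements are its \textit{contact nodes}. We set
$$S_\sigma=\{E_i: i\text{ is not a contact node}\}\cup\{D_k: k\notin(x_0,x_{2r})\text{ or }k\text{ is a corner node}\}$$
and $W_\sigma=\langle S_\sigma\rangle$. We call the cones $W_\sigma$ \textit{walls}.
\end{Definition}

Thus $D_u\in W_\sigma$ if and only if some majorant of $u$ is affine on each $[x_{2t},x_{2t+2}]$ and has a contact at each contact node. In the following picture $r=3$, and the dots represent $u$.
$$
\begin{tikzpicture}[xscale=0.9,yscale=0.5]
\draw (0,3)--(2,0)--(5,0)--(7,2);
\foreach \x/\y in {0/3,1/1.5,2/-0.8,3/0,4/-0.6,5/-1,6/1,7/2}
 {\node[circle,fill,inner sep=1.3pt] at (\x,\y) {};}
\foreach \x/\t in {0/0,1/1,2/2,3/3,5/4,6/5,7/6}
 {\node at (\x,-1.9) {$\scriptstyle x_{\t}$};}
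\end{tikzpicture}
$$

\begin{Lemma}\label{zigzag}
A subset of $\G$ fails to span $N^1(X)$ if and only if it is contained in some $S_\sigma$. If $\rho=n$, then the sets $S_\sigma$ span pairwise distinct hyperplanes. The hyperplane spanned by $S_\sigma$ has equation
\begin{equation}\label{walleq}
c_0u(x_0)+\sum_{t=1}^r(c_t-c_{t-1})u(x_{2t-1})-c_ru(x_{2r})=0,\qquad c_t=(-1)^t\prod_{s=1}^t\frac{x_{2s-1}-x_{2s-2}}{x_{2s}-x_{2s-1}}.
\end{equation}
\end{Lemma}
\begin{proof}
The vectors $\G$ for $\X(n,m)$ are those for $\X(n+1)$ with $E_{n+1}$ omitted. So we may assume $\rho=n$. A linear form on $N^1(X)$ is given by a function $w$ on $[0,N]$ with $w(0)=w(N)=0$. It takes the value $w(k)$ on $D_k$ and $-\Delta w(i)$ on $E_i$.

Such a form vanishes on $S_\sigma$ if and only if $w$ vanishes outside $(x_0,x_{2r})$ and at the corner nodes, and is affine between consecutive contact nodes. These conditions determine $w$ up to a scalar: its successive slopes are proportional to $c_0,\dots,c_r$. Call this function $w_\sigma$. It determines $\sigma$, and summation by parts turns $\sum_k w_\sigma(k)\Delta u(k)=0$ into \eqref{walleq}.

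Conversely, let $w\neq0$. Let $x_0$ be the largest point such that $w=0$ on $[0,x_0]$. Let $x_2<x_4<\dots<x_{2r}$ be the successive zeros of $w$ after $x_0$, up to the first one which equals $N$ or satisfies $\Delta w\neq0$. For $t<r$ we have $w(x_{2t}+1)\neq0$. Indeed, this is clear for $t=0$, and for $t>0$ it follows by induction from $w(x_{2t}-1)\neq0$ and $\Delta w(x_{2t})=0$. So there is a point $x_{2t+1}\in(x_{2t},x_{2t+2})$ with $\Delta w(x_{2t+1})\neq0$. For the resulting zigzag $\sigma$, the form $w$ is non-zero on every element of $\G\setminus S_\sigma$.
\end{proof}

\begin{Proposition}\label{invariance}
Let $\Ch$ be a Mori chamber and $S\subseteq\G$. If the interior of $\Ch$ meets $\langle S\rangle$, then $\Ch\subseteq\langle S\rangle$.
\end{Proposition}
\begin{proof}
For positive integers $c=(c_1,\dots,c_n)$, let $\nu_c$ be the monomial valuation at the generic point of $E_1\cap\dots\cap E_n$ which gives weight $c_i$ to $E_i$. For an effective $\QQ$-divisor $D_u$, let $\mu_c(D_u)$ be the infimum over $k$ of $\frac1k\nu_c(\mathfrak{b}_k)$, where $\mathfrak{b}_k$ is the base ideal of $|kD_u|$. By Lemma \ref{baseideal},
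\begin{equation}\label{muc}
\mu_c(D_u)=\min_{\gamma\in P(u)}\sum_{i=1}^nc_i(\gamma(i)-u(i)).
\end{equation}

The function $\mu_c$ is additive on the rational points of $\Ch=\langle g^*\Nef(Y),\Exc(g)\rangle$. To see this, resolve $g$ by birational morphisms $p:Z\to X$ and $q:Z\to Y$ with $Z$ smooth. A rational $D\in\Ch$ can be written as $g^*L+F$, with $L$ semi-ample and $F$ effective and $g$-exceptional, both depending linearly on $D$. Then $p^*D=q^*L+\widetilde F$, where $\widetilde F$ is linear in $D$, is $q$-exceptional, and is effective by the negativity lemma. For $k$ sufficiently divisible $\mathfrak{b}_k$ pulls back to $\mathcal{O}_Z(-k\widetilde F)$. Hence $\mu_c(D)=\nu_c(\widetilde F)$ is additive.

Now let $D_{u'},D_{u''}\in\Ch$ be rational, and set $u=u'+u''$. By \eqref{muc}, every linear form with positive coefficients has the same minimum on $P(u)$ and on $P(u')+P(u'')$. Thus these two polytopes have the same sum with the positive orthant of $\R^{[1,n]}$. So for each $\gamma\in P(u)$ there are $\gamma'\in P(u')$ and $\gamma''\in P(u'')$ with $\gamma\geq\gamma'+\gamma''$. By Lemma \ref{convexadd},
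$$\gamma\in P(\gamma'+\gamma'')=P(\gamma')+P(\gamma'')\subseteq P(u')+P(u'').$$
In other words, every expression \eqref{expr} for $D_u$ is the sum of an expression for $D_{u'}$ and one for $D_{u''}$.

Finally, take a rational $D\in\langle S\rangle$ in the interior of $\Ch$, and any rational $D'\in\Ch$. For small rational $\varepsilon>0$ we have $D-\varepsilon D'\in\Ch$. Splitting an expression for $D$ supported on $S$ gives an expression for $\varepsilon D'$ supported on $S$.
\end{proof}

\begin{thm}\label{thmMCD}
The interiors of the Mori chambers of $X$ are the connected components of $\Eff(X)\setminus\bigcup_\sigma W_\sigma$.
\end{thm}
\begin{proof}
A Mori chamber is an intersection of cones $\langle S\rangle$. So its boundary is covered by proper faces of these cones, and by Lemma \ref{zigzag} such faces are contained in walls. Its interior meets no wall, by Proposition \ref{invariance}. Since the Mori chambers cover $\Eff(X)$, the statement follows.
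\end{proof}

The set $[0,n+1]$ has $2^{n+1}-n-2$ subsets of odd cardinality at least three, so Theorem \ref{A} is proved.

\begin{Example}
For $r=1$, equation \eqref{walleq} says that three points of the profile are collinear. For $\X(3)$ there are ten such zigzags, and one more, $\sigma=\{0,1,2,3,4\}$. For the latter $W_\sigma=\langle D_2,E_2\rangle$. This is the wall of \cite[Theorem 6.11]{Ma18a} which is not detected by stable base loci.
\end{Example}

\section{On the number of chambers}\label{secCount}
\subsection*{Stable base locus chambers}
By Theorem \ref{thmSBL} and Corollary \ref{sbformula}, we have $\sbl(X)\leq\vis([0,N])$, and $\vis([1,n])$ chambers are movable. So the bounds on $\sbl(X)$ in Theorem \ref{Bthm} follow from the next result.

\begin{thm}\label{thmVis}
There is an absolute constant $C$ such that $(n-1)!\leq\vis([1,n])\leq C^nn!$ for all $n\geq1$.
\end{thm}

For $i<k<j$ we denote by $w[i,k,j]$ the second divided difference of a function $w$. It is linear in $w$, equals $1$ for $w=x^2$, and is positive exactly when $(k,w(k))$ lies strictly below the chord over $[i,j]$. We say that $(i,k,j)$ is \textit{grazing} for $w$ if $w[i,k,j]=0$ and $w[i,k',j]>0$ for all other $k'\in(i,j)$. There are about $n^3/6$ triples, but those which are grazing for one function cost only a factor $n$ each.

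\begin{Lemma}\label{grazing}
There is an absolute constant $C_0$ with the following property. For $0\leq t\leq n$, there are at most $C_0^nn^t$ sets of $t$ triples in $[1,n]$ whose members are all grazing for some common function.
\end{Lemma}
\begin{proof}
We divide the triples $(i,k,j)$ into classes according to three data. The \textit{side} is left if $k-i\leq j-k$, and right otherwise. The \textit{scale} $s$ is defined by $2^s\leq\max(k-i,j-k)<2^{s+1}$. The third datum is $\lfloor k/2^s\rfloor$ modulo $3$. The \textit{short arc} of a triple is $[i,k]$ if its side is left, and $[k,j]$ otherwise.

We claim that the short arcs of two triples $(i,k,j)$, $(i',k',j')$ of the same class, both grazing for $w$, do not cross. We treat the left side, the other being symmetric. Suppose that $i<i'<k<k'$. The point of $w$ over $i'$ is strictly below the line of the first triple. If $k'\leq j$, the point over $k'$ is on or below that line. Then the point over $k$ is strictly above the line of the second triple, which is impossible. So $k'-k>j-k\geq2^s$. Hence $\lfloor k'/2^s\rfloor$ and $\lfloor k/2^s\rfloor$ are different, and they differ by at least $3$. This gives $k'-k>2^{s+1}>k'-i'$, contradicting $i'<k$.

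A multiset of non-crossing arcs is determined by the multisets of its left ends and of its right ends. Indeed, the smallest right end must be joined to the largest left end smaller than it, and we conclude by induction. Given the short arc, there are at most $2^s$ choices for the third point. So $p$ triples of a given class can be chosen in at most $\binom{n+p-1}{p}^22^{sp}$ ways.

Set $z_s=\frac12\sqrt{2^s/n}\leq\frac12$. We have $\binom{n+p-1}{p}\leq(1-z_s)^{-n}z_s^{-p}\leq e^{2nz_s}z_s^{-p}$, and therefore
$$\binom{n+p-1}{p}^22^{sp}\leq e^{4nz_s}(4n)^p.$$
There are six classes for each scale, and $\sum_sz_s<2$. So, once the number of triples in each class is fixed, there are at most $e^{48n}(4n)^t$ sets. These numbers can be fixed in $(n+1)^{O(\log n)}=e^{O(n)}$ ways.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVis}]
Realize a visibility graph on $[1,k]$ by a function $u$ whose values are linearly independent over $\QQ$. For $j<k$, let $\ell_j$ be the line of largest slope joining $(j,u(j))$ to a later point. A new point $(k+1,y)$ is adjacent to $j$ if and only if $y\geq\ell_j(k+1)$. The number $\ell_j(k+1)$ is a rational combination of $u(j),\dots,u(k)$ which involves $u(j)$. So these $k-1$ numbers are distinct, and varying $y$ gives $k$ different extensions of the graph. This proves the lower bound.

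For the upper bound let $n\geq3$. For $j\geq i+2$ set $\delta_{ij}(u)=\min_{i<k<j}u[i,k,j]$, so that $i$ and $j$ are adjacent if and only if $\delta_{ij}(u)\geq0$. Fix a visibility graph $\Gamma$. Let $\Omega$ be the set of functions $u$ with $u(1)=u(2)=0$ such that $\delta_{ij}(u)\geq1$ for the edges and $\delta_{ij}(u)\leq-1$ for the non-edges of $\Gamma$. It is closed, and it is non-empty because $\Gamma$ is realized on an open cone.

Each $\Delta u(k)=2\delta_{k-1,k+1}(u)$ has constant sign on $\Omega$. Hence on $\Omega$ the proper function $\sum_k|\Delta u(k)|$ agrees with a linear form. Among its minimum points in $\Omega$, choose one, $u$, of largest Euclidean norm. Then $u$ is not the midpoint of two distinct points of $\Omega$.

Let $T_+$ and $T_-$ be the sets of grazing triples of $u-x^2$ and $u+x^2$. We claim that $u$ is the only solution of the linear system
\begin{equation}\label{system}
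u(1)=u(2)=0,\qquad u[\tau]=1\ \text{ for }\tau\in T_+,\qquad u[\tau]=-1\ \text{ for }\tau\in T_-.
\end{equation}
Let $h$ solve the homogeneous system, and consider a pair with $\delta_{ij}(u)=\pm1$. List in increasing order $i$, $j$ and the points $k$ at which the minimum $\delta_{ij}(u)$ is attained. Any three consecutive members of the list form a triple of $T_\pm$. So $h$ is affine on the list, and $h[i,k,j]=0$ for all these $k$. Hence $\delta_{ij}(u+\varepsilon h)=\delta_{ij}(u)$ for $|\varepsilon|$ small. For the remaining pairs $|\delta_{ij}(u)|>1$. Therefore $u+\varepsilon h\in\Omega$ for $|\varepsilon|$ small, which forces $h=0$.

Thus $u$, and with it $\Gamma$, is determined by $t$ triples of $T_+$ and $n-2-t$ triples of $T_-$, for some $t$. By Lemma \ref{grazing} there are at most $(n-1)C_0^{2n}n^{n-2}\leq(eC_0^2)^nn!$ possibilities.
\end{proof}

\subsection*{Mori chambers}
Both bounds on $\mc(X)$ come from the following objects.

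\begin{Definition}
Let $u$ be a profile and let $p=(j_0,y)$ be a point with integer abscissa. A \textit{path} from $p$ is a sequence of integers $\pi=(i_1<j_1<i_2<\dots<j_{l-1}<i_l)$, with $l\geq1$ and $j_0<i_1$. Let $\gamma_\pi$ be the unique function on $[j_0,\infty)$ which starts at $p$, changes slope only at $j_1,\dots,j_{l-1}$, and equals $u$ at $i_1,\dots,i_l$. For $q\geq i_l$, we say that $\pi$ is \textit{good up to} $q$ if the slope increases strictly at $j_1,\dots,j_{l-1}$, and $\gamma_\pi>u$ on $(j_0,q]\setminus\{i_1,\dots,i_l\}$.
\end{Definition}

\begin{Proposition}\label{lower}
For $n\geq2$ let $T=\lfloor(n-2)/3\rfloor$. The movable cone of $X$ contains at least $3^{3T(T-1)/2}(6n)^{-3T}$ Mori chambers.
\end{Proposition}
\begin{proof}
We construct many profiles, choosing their values from left to right. Each value is taken in a non-empty open interval, outside the $\QQ$-span of the previous values, and it depends only on the choices made so far. All paths start from $(1,u(1))$.

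At stage $t$ the function $u$ is defined on $[1,x]$, where $x=3t+2$. We also have a family of $\alpha_t$ paths which end with $i_l=x$, are good up to $x$, and have pairwise distinct last slopes. At stage $0$ we fix $u(1)$ and $u(2)$, and we take the single path $(2)$.

Let $t<T$. Number the paths by increasing last slope. All of them pass through $(x,u(x))$, so to the right of $x$ they are distinct lines, in the same order. Choose integers $0\leq c_1,c_2,c_3\leq\alpha_t/(3n)$, and then choose
\begin{itemize}
\item[-] $u(x+1)$ above the first $c_1$ lines and below the others;
\item[-] $u(x+2)$ above the first $c_1+c_2$ lines and below the others;
\item[-] $u(x+3)$ below the last $c_3$ lines and above the others.
\end{itemize}
Discard the first $c_1+c_2$ and the last $c_3$ paths. Each remaining path is good up to $x+2$ and passes strictly below $(x+3,u(x+3))$. It gives three new paths: we append $x+1,x+3$, or we append $x+2,x+3$, or we replace its last term $x$ by $x+3$. In each case the new last segment starts on the old last line and has larger slope. So the three new paths are good up to $x+3$.

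The left ends of the new last segments are pairwise distinct points, because the old last lines meet only at $(x,u(x))$. These points do not depend on the position of $u(x+3)$ in its interval. After excluding finitely many values of $u(x+3)$, the new last slopes are therefore distinct. This completes stage $t+1$, with $\alpha_{t+1}\geq3(1-\frac1n)\alpha_t$.

It follows that $\alpha_t\geq(1-\frac tn)3^t\geq\frac23\,3^t$. So at stage $t$ there are at least $(3^t/(6n))^3$ choices for $(c_1,c_2,c_3)$, and in total we get at least $3^{3T(T-1)/2}(6n)^{-3T}$ functions. Extend each of them to $[1,n]$, keeping the values independent over $\QQ$. Then raise the anchors, again keeping the values independent, with respect to all the functions $\gamma_\pi|_{[1,q]}$ such that $q\leq n$ and $\pi$ is good up to $q$.

Each resulting class $D_u$ lies on no rational hyperplane, and hence it is interior to a Mori chamber. Since $I(u)=[1,n]$, we have $D_u\in\langle\G\setminus\{E_i\}\rangle$ for all $i$. By Proposition \ref{invariance} its chamber is movable.

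It remains to separate the profiles given by two different sequences of choices. Suppose that the first difference is in $c_e$ at stage $t$, and set $q=x+e$. The two profiles agree on $[1,q-1]$. Using the smaller of the two values of $c_e$, let $\pi$ be the path numbered $c_1+1$, $c_1+c_2+1$ or $\alpha_t-c_3$, for $e=1,2,3$ respectively. Then $\pi$ is good up to $q-1$, and we may name the profiles $u,u'$ so that $u(q)<\gamma_\pi(q)<u'(q)$. Set
$$S=\{E_i: i\notin\{1,i_1,\dots,i_l\}\}\cup\{D_k: k\notin(1,q)\text{ or }k\in\{j_1,\dots,j_{l-1}\}\}.$$
Since $\gamma_\pi|_{[1,q]}$ extends to a majorant of $u$, we have $D_u\in\langle S\rangle$. A majorant of $u'$ showing that $D_{u'}\in\langle S\rangle$ would agree with $\gamma_\pi$ on $[1,q]$, which is impossible. By Proposition \ref{invariance}, the classes $D_u$ and $D_{u'}$ lie in different chambers.
\end{proof}

In this construction the number of good paths almost triples every three steps. No profile allows a faster rate.

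\begin{Lemma}\label{three}
Let $p=(j_0,y)$ and $j_0<x\leq b$. For any profile, at most $(b-x+1)3^{(b-x)/3}$ paths from $p$ satisfy $x\leq i_1$ and $i_l\leq b$ and are good up to $i_l$.
\end{Lemma}
\begin{proof}
We use descending induction on $x$, for all $p$ at once. Let $\ell$ be the line joining $p$ to $(x,u(x))$. For any of the paths considered, each $i_t>x$ satisfies $u(i_t)>\ell(i_t)$. Indeed, $\gamma_\pi$ is convex, and either $i_1=x$, or $i_1>x$ and $\gamma_\pi(x)>u(x)$.

Let $x'$ be the first point of $(x,b]$ with $u(x')\geq\ell(x')$. If there is no such point, then $(x)$ is the only possible path. Otherwise a path different from $(x)$ is of one of two kinds. Either $i_1\geq x'$, or $i_1=x$ and $x<j_1<x'\leq i_2$. In the second case, the rest of the path is a good path from $(j_1,\ell(j_1))$. By induction, the total number is at most
$$1+(x'-x)(b-x'+1)3^{(b-x')/3}.$$
Since $g\leq3^{g/3}$ for every positive integer $g$, this is at most $(b-x+1)3^{(b-x)/3}$.
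\end{proof}

We say that a sequence $y_0<\dots<y_{2r}$, with $r\geq1$, is \textit{admissible} for $u$ if there is a function $\gamma$ on $[y_0,y_{2r}]$ with the following properties. It is affine on each $[y_{2t},y_{2t+2}]$, with strictly increasing slopes. It equals $u$ at $y_1,y_3,\dots,y_{2r-1}$, and it is strictly greater than $u$ at all other points.

\begin{Lemma}\label{admissible}
Let $[a,b]$ have at most $L$ elements. For any $u$, at most $2L^63^{L/3}$ sequences in $[a,b]$ are admissible. Furthermore, the admissibility of a given sequence is determined by the signs of at most $4L^2$ linear forms in $u|_{[a,b]}$.
\end{Lemma}
\begin{proof}
Fix a sequence. The piecewise affine functions with the prescribed breaks and the prescribed values at $y_1,y_3,\dots,y_{2r-1}$ form an affine line, parametrized by the slope of any one of their segments. The remaining conditions are at most $2L$ strict inequalities, linear in $u$ and in the parameter. Eliminating the parameter proves the second statement.

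If the sequence is admissible, these inequalities define a non-empty open interval. It has an endpoint, because of the condition $\gamma(y_0)>u(y_0)$. At this endpoint either there is a further contact, or two consecutive segments have the same slope. In both cases some segment, with prescribed contact $i$, lies on the line joining $(i,u(i))$ to another point $(i',u(i'))$ with $i'\in[a,b]$.

Fix $\varepsilon>0$ small enough for all the finitely many admissible sequences. Each of them is then witnessed by a function $\gamma$ having a segment with contact $i$ and slope $\frac{u(i')-u(i)}{i'-i}\pm\varepsilon$. There are at most $2L^2$ choices for $i$ and for the line $\ell$ of this segment. The terms of the sequence from $i$ to $y_{2r-1}$ form a good path from $(i-1,\ell(i-1))$. By Lemma \ref{three} there are at most $L^23^{(b-i)/3}$ choices for the terms from $i$ to $y_{2r}$. Symmetrically, there are at most $L^23^{(i-a)/3}$ choices for the terms from $y_0$ to $i$.
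\end{proof}

\begin{Proposition}\label{upper}
We have $\log_3\mc(X)\leq n^2/3+O(n^{3/2}\sqrt{\log n})$.
\end{Proposition}
\begin{proof}
The effective cone and the walls of $\X(n,m)$ are contained in those of $\X(n+1)$. So Theorem \ref{thmMCD} gives $\mc(\X(n,m))\leq\mc(\X(n+1))$, and we may assume $\rho=n$. We work in the space $\R^{N+1}$ of profiles. Recall that $M$ hyperplanes cut $\R^d$ into at most $(M+1)^d$ regions.

Set $L=\lceil\sqrt{n\log n}\,\rceil$, and divide $[0,N]$ into $K=\lceil(N+1)/L\rceil$ intervals, called blocks, of at most $L$ elements each. For each block Lemma \ref{admissible} gives at most $4L^22^L$ linear forms in at most $L$ variables. The non-zero forms among these cut $\R^{N+1}$ into at most $(4L^22^L+1)^{LK}=2^{O(nL)}$ open convex regions. On each region $R$, the set of admissible sequences in each block is constant.

Suppose that $W_\sigma$ contains the class of a point of $R$. Since $R$ is open, there is $u\in R$ such that $D_u$ is a combination of the elements of $S_\sigma$ with all coefficients positive. The corresponding majorant has a corner at each corner node of $\sigma$, and its only contacts in $[x_0,x_{2r}]$ are the contact nodes. So the part of $\sigma$ running from one corner node to a later one is admissible for $u$.

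Therefore the intersection of $\sigma$ with a block, after deleting at most two elements at each end, is admissible or has at most one element. By Lemma \ref{admissible} this leaves $L^{O(1)}3^{L/3}$ possibilities for each block. Hence the number of walls meeting $R$ is at most
$$\bigl(L^{O(1)}3^{L/3}\bigr)^K=3^{\,n/3+O(L+n\log L/L)}.$$
Hyperplanes containing these walls cut $R$ into at most $3^{\,n^2/3+O(nL+n^2\log L/L)}$ pieces, each disjoint from all walls. By Theorem \ref{thmMCD}, each piece meets at most one Mori chamber, and every Mori chamber meets a piece of some region. Summing over the regions gives the statement.
\end{proof}

Propositions \ref{lower} and \ref{upper} complete the proof of Theorem \ref{Bthm}.

\begin{Corollary}
The variety $X$ has at least $3^{n^2/6-O(n\log n)}$ pairwise non-isomorphic small $\QQ$-factorial modifications.
\end{Corollary}
\begin{proof}
An isomorphism between the models of two movable chambers induces a pseudo-automorphism of $X$ which carries one chamber to the other. The action of a pseudo-automorphism on $\Pic(X)$ permutes the $\rho$ primitive generators of the simplicial cone $\Eff(X)$, and it is determined by this permutation. So each isomorphism class accounts for at most $\rho!$ chambers, and we apply Proposition \ref{lower}.
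\end{proof}

\section{Spaces of small Picard rank}\label{secSmall}
By Proposition \ref{invariance}, the set $I=I(u)$ is constant on the interior of each Mori chamber. By Lemma \ref{hidden}, the profiles with $I(u)=I$ form a trivial bundle over $M_I$, whose fibre is an open orthant. Moreover, whether $D_u\in W_\sigma$ depends only on $v=u|_{I\cup A}$. So the Mori chambers with a given $I$ correspond to the components of the complement of the walls in $M_I$.

On the boundary of $M_I$, the segment joining an anchor to another vertex passes through a third point of $v$. So this boundary is contained in walls with $r=1$. A wall $W_\sigma$ meeting the interior of $M_I$ has all its contact nodes in $I\cup A$, and it satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $x_0$ is an anchor, then $(x_1,x_2]$ is disjoint from $I\cup A$. If $x_{2r}$ is an anchor, then $[x_{2r-2},x_{2r-1})$ is disjoint from $I\cup A$.
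\end{itemize}
Indeed, if $k\in(x_1,x_2]$ were in $I\cup A$, the point over $x_1$ would lie on or above the chord from the anchor $x_0$ to $k$. This does not happen in the interior of $M_I$. The second case is symmetric.

\begin{Proposition}\label{movable}
The two decompositions of the movable cone of $X$ have the same chambers if and only if $n\leq4$. For $n=1,2,3,4$ there are $1,1,2,6$ movable chambers.
\end{Proposition}
\begin{proof}
For $I=[1,n]$, condition $(*)$ leaves only the zigzags contained in $[1,n]$. If $n\leq4$ these are triples. For $n\leq2$ there are none. For $n=3$ we get the hyperplane $\Delta u(2)=0$, which separates the two visibility graphs on $[1,3]$.

For $n=4$ set $a=\Delta u(2)$ and $b=\Delta u(3)$. The four walls are
$$\{a=0\},\quad\{b=0\},\quad\{2a+b=0,\ b\geq0\},\quad\{a+2b=0,\ a\geq0\}.$$
They cut the plane into six convex sectors, and by Remark \ref{raise} each sector meets the interior of $M_I$. The edge $13$ is present when $a\geq0$, the edge $24$ when $b\geq0$, and the edge $14$ when $2a+b\geq0$ and $a+2b\geq0$. So the six sectors have distinct graphs.

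For $n\geq5$ take $(u(1),\dots,u(5))=(2,1,-1,1,2)$. Choose the other values generically and raise the anchors, so that no three points of $u$ are collinear and $(2,1,0,1,2)$ extends to a majorant. Near $D_u$ all classes are movable, and the stable base locus is constant. However, $D_u\in W_{\{1,2,3,4,5\}}$, so every neighbourhood of $D_u$ meets at least two Mori chambers.
\end{proof}

\begin{Proposition}\label{four}
For $X=\X(4)$ and $X=\Q(4)$ we have $\mc(X)=34$ and $\sbl(X)=24$.
\end{Proposition}
\begin{proof}
We have $\vis(I)=1,1,2,6$ for $|I|=1,2,3,4$. So Corollary \ref{sbformula} gives $\sbl(X)=4+6+4\cdot2+6=24$.

To count the Mori chambers, normalize $u(0)=u(5)=0$ and set $p_i=-u(i)$. The interior of $M_I$ is defined by three conditions on the $p_i$ with $i\in I$: they are positive, $p_i/i$ is strictly decreasing, and $p_i/(5-i)$ is strictly increasing. For each $I$ we list the zigzags allowed by $(*)$.

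If $|I|=1$ there are none, and we get four chambers in all. If $I=\{a<b\}$, the zigzags are $\{0,a,j,b,5\}$ with $a<j<b$. Their walls are $p_a/p_b=a(5-j)/(j(5-b))$, and they cut $M_I$ into $b-a$ chambers. The six pairs give ten chambers. If $I$ is $\{1,2,3\}$ or $\{2,3,4\}$, the only zigzag is $I$ itself, and we get two chambers in each case.

If $I=\{1,2,4\}$, the section $p_2=1$ of the interior of $M_I$ is the rectangle $\frac12<p_1<\frac43$, $\frac13<p_4<2$. The zigzags $\{1,2,4\}$, $\{0,2,3,4,5\}$ and $\{1,2,3,4,5\}$ give the segments cut on it by the lines
$$2p_1+p_4=3,\qquad p_4=\tfrac34,\qquad p_1+2p_4=2.$$
The first two cross inside the rectangle. The third meets them only on the boundary, at $(\frac43,\frac13)$ and $(\frac12,\frac34)$. So there are five chambers, and by symmetry there are five for $I=\{1,3,4\}$.

Finally, $I=[1,4]$ gives six chambers by Proposition \ref{movable}. The total is $4+10+2\cdot2+2\cdot5+6=34$.
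\end{proof}

Propositions \ref{movable} and \ref{four} prove Theorem \ref{Cthm}.

\end{document}
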